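\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}
\usepackage[a4paper,margin=30mm]{geometry}
\newcommand{\prop}{\operatorname{prop}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\ABD}{\mathrm{ABD}}
\newcommand{\E}{\mathbb{E}}
\title{On the Splitting of Partitions of \(\{0,1\}^n\) into Subcubes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The load of a coordinate in a partition of \(\{0,1\}^n\) into subcubes is the fraction of the cube covered by the parts in which this coordinate is fixed. The splitting problem of Sloan, Sz\"or\'enyi and Tur\'an asks how small the largest load can be, in general and when every two parts conflict in at most \(k\) coordinates. We show that, up to logarithmic factors, the answers are \(1/\sqrt n\) and \(1/\min\{k,\sqrt n\}\). The lower bound in terms of \(k\) is obtained by inflating codes \(V\subset\{0,1,*\}^n\). Moreover, we prove that an associative block design \(\ABD(n,w)\) exists whenever the obvious divisibility condition holds and \(60\sqrt n\log_2 n\le w\le n\). This range is best possible up to a factor of order \(\log n\).
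\end{abstract}

\section{Introduction}

Let \(A=\{0,1,*\}\) and \([n]=\{1,\ldots,n\}\). For a word \(v\in A^n\) we put \(\prop(v)=\{i\in[n]:v_i\ne *\}\). The word \(v\) describes the subcube \(\breve v\) of all \(x\in\{0,1\}^n\) with \(x_i=v_i\) for \(i\in\prop(v)\). The relative size of this subcube is \(\mu(v)=2^{-|\prop(v)|}\). Words \(u,v\) \textit{conflict} at a position \(i\) if \(\{u_i,v_i\}=\{0,1\}\). A set \(V\subset A^n\) is a \textit{code} if any two of its words conflict somewhere, that is, if its subcubes are disjoint. A code is \textit{\(k\)-neighborly} if no two of its words conflict at more than \(k\) positions. It is a \textit{\(d\)-code} if \(|\prop(v)|=d\) for all its words. The \textit{volume} \(\vol(V)=\sum_{v\in V}\mu(v)\) of a code is at most \(1\). A code of volume \(1\) is called a \textit{partition}, and a partition is \textit{nontrivial} if it has at least two words. Throughout, \(\log\) is the logarithm to the base \(2\).

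The \textit{load} of a position \(i\) in a code \(V\) is
\[
\lambda_i(V)=\sum_{v\in V,\ v_i\ne *}\mu(v),
\]
and we write \(\lambda(V)=\max_i\lambda_i(V)\). So \(\lambda_i(V)\) is the volume of the subcubes which remain uncut when the cube is split into the halves \(x_i=0\) and \(x_i=1\). Let \(\alpha_n\) be the minimum of \(\lambda(V)\) over nontrivial partitions \(V\subset A^n\). Let \(\alpha_{n,k}\) be the same minimum over \(k\)-neighborly ones, and let \(\beta_k=\inf_n\alpha_{n,k}\).

The splitting lemma of O. Kullmann [7] and of R. Sloan, B. Sz\"or\'enyi and G. Tur\'an [11] says that \(\beta_1=1\), and Sz\"or\'enyi [12] proved that \(\beta_2=1\). This fails for \(k=3\), as all loads of \(\{000,111,01*,1{*}0,*01\}\) are equal to \(3/4\). In [11] the estimates
\[
(\log n-\log\log n)/n\le\alpha_n\le O(n^{-1/5})
\]
were given. The order of \(\alpha_n\), and the behavior of \(\alpha_{n,k}\) for \(k\ge3\), were left open in [11, 12]. As far as we know, it has not even been shown that \(\beta_3>0\). In this note we prove

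\paragraph{Theorem 1.}
Let \(n,k\ge2\) and \(m=\min\{k,\sqrt n\}\). Then
\[
\frac1{\sqrt n}\le\alpha_n\le\frac{400\log n}{\sqrt n},\qquad
\frac1{20k\log(2k)}\le\beta_k\le\frac{400\log k}{k}
\]
and
\[
\frac1{20m\log(2m)}\le\alpha_{n,k}\le\frac{400\log^2(2m)}{m}.
\]

\medskip
Partitions with perfectly even loads were introduced much earlier by R. Rivest [10] for the purpose of partial-match retrieval. An \textit{associative block design} \(\ABD(n,w)\) is a \(w\)-code \(V\subset A^n\) with \(2^w\) words in which every position carries the same number of stars. For which parameters such a design exists is an old problem, surveyed in [8] and [9, Chapter 9]. Counting the stars shows that \(n\) has to divide \(w2^w\). It is also necessary that \(w^2\ge2n(1-2^{-w})\) (see Lemma 2). In the other direction, A. Brouwer's \(\ABD(8,5)\) [4] and Rivest's product construction give an \(\ABD(8^h,5^h)\) for every \(h\). In all constructions known to us \(w\ge n^{0.77}\). We prove

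\paragraph{Theorem 2.}
Let \(n\ge2\) and \(60\sqrt n\log n\le w\le n\). An \(\ABD(n,w)\) exists if and only if \(n\) divides \(w2^w\).

\medskip
Thus the exponents in both problems are determined. We do not determine the logarithmic factors.

Theorems 1 and 2 will be derived from the following two results. The first one holds for all \(k\)-neighborly codes, and not only for partitions.

\paragraph{Theorem 3.}
If \(V\subset A^n\) is a \(k\)-neighborly code and \(\lambda=\lambda(V)>0\), then
\[
\sum_{i=1}^n\lambda_i(V)^2\le 2k\lambda\log(33/\lambda).
\]

\paragraph{Theorem 4.}
Let \(b\ge1\) be an integer and \(q=2^b\). There are nontrivial partitions \(V\) with \(\lambda(V)\le9/q\) of each of the following kinds:
\begin{itemize}
\item[(a)] \(V\subset A^n\), for any given \(n\ge8q^2b^2\), and \(|\prop(v)|\le21qb^2\) for \(v\in V\);
\item[(b)] \(V\) is \(21qb\)-neighborly;
\item[(c)] \(V\subset A^n\), for any given \(n\ge29q^2b^2\), and \(V\) is a \(d\)-code with \(d=21qb^2\).
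\end{itemize}

Our proof of Theorem 3 rests on the \textit{inflation} of a code. A. Kisielewicz [6] introduced this operation to bound the number of neighborly simplices. At a given position it discards the lighter of the two classes of words with the letters \(0\) and \(1\), and puts a star in the words of the heavier class. The volume does not decrease, and no new conflicts appear. We compare the two classes by a weighted volume, and inflate at all positions outside a given set. This leaves a short \(k\)-neighborly code, to which N. Alon's bound [1] on neighborly families of boxes applies.

The construction in Theorem 4 uses coalescing random paths. We take this idea from I. Benjamini, O. Schramm and D. Wilson [2], whose randomized algorithms evaluate a balanced Boolean function while reading each bit with probability \(O(\sqrt{\log n/n})\). Their algorithm chooses at random where to start. A partition has no such source of randomness, and for Theorem 2 every word must have few letters different from \(*\). We meet both requirements by letting the end of a path decide where the start is.

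The bound \(\alpha_n\ge1/\sqrt n\) comes from a standard count of conflicts, and we claim no novelty for it (compare [2] and [9, Chapter 9]). Conflicts were also used recently in [5] to improve a lower bound of [11].

\section{The Structure of \(k\)-Neighborly Codes}

This section contains two known facts, with proofs. The first is Alon's bound [1].

\paragraph{Lemma 1.}
If \(U\subset A^s\) is a \(k\)-neighborly code and \(s\ge k\), then \(|U|\le(2es/k)^k\).

\paragraph{Proof.}
For \(u\in U\) and \(x\in A^s\) let \(N_u(x)\) be the number of positions at which \(u\) and \(x\) conflict, and let
\[
f_u(x)=\prod_{c=1}^k\bigl(c-N_u(x)\bigr).
\]
We have \(f_u(u)=k!\) and \(f_u(v)=0\) for \(v\in U\setminus\{u\}\). So the functions \(f_u\) are linearly independent.

Each \(N_u\) is a sum of indicators of events \(x_i=\varepsilon\), where \(\varepsilon\in\{0,1\}\). Hence each \(f_u\) is a linear combination of products of at most \(k\) such indicators, taken at distinct positions. Therefore
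\[
|U|\le\sum_{j=0}^k2^j\binom sj\le2^k(es/k)^k. \qquad\square
\]

The second fact says that the loads of a code of large volume cannot all be very small.

\paragraph{Lemma 2.}
If \(V\subset A^n\) is a code, then
\[
\sum_{i=1}^n\lambda_i(V)^2\ge2\Bigl(\vol(V)^2-\sum_{v\in V}\mu(v)^2\Bigr).
\]
In particular, \(\sum_i\lambda_i(V)^2\ge1\) for every nontrivial partition \(V\).

\paragraph{Proof.}
For \(a\in A\) let \(V^{i,a}=\{v\in V:v_i=a\}\). Every two distinct words conflict at some position, and so
\[
\sum_{u\ne v}\mu(u)\mu(v)\le\sum_{i=1}^n2\vol(V^{i,0})\vol(V^{i,1})\le\frac12\sum_{i=1}^n\lambda_i(V)^2,
\]
where the first sum runs over ordered pairs. This is the first inequality. In a nontrivial partition \(\mu(v)\le1/2\) for all \(v\), and thus \(\sum_v\mu(v)^2\le1/2\). \(\square\)

\medskip
In an \(\ABD(n,w)\) all loads are equal to \(w/n\). So Lemma 2 gives the necessary condition \(w^2\ge2n(1-2^{-w})\) mentioned in Sect.~1.

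\section{An Inflation of a Weighted Code}

Suppose that every word \(v\) of a code \(V\) has a weight \(g(v)\ge0\). For \(U\subset V\) we put
\[
\vol_g(U)=\sum_{v\in U}g(v)\mu(v).
\]
Fix \(i\in[n]\), and choose \(\varepsilon\in\{0,1\}\) such that \(\vol_g(V^{i,\varepsilon})\ge\vol_g(V^{i,1-\varepsilon})\). Remove the words of \(V^{i,1-\varepsilon}\), and replace the \(i\)-th letter by \(*\) in the words of \(V^{i,\varepsilon}\). Every word which is not removed keeps its weight. The resulting set \(V'\) is called a \textit{\(g\)-inflation of \(V\) at the position \(i\)}. For \(g\equiv1\) this is the inflation of [6].

Two words which are not removed did not conflict at \(i\). Hence they conflict in \(V'\) at exactly the same positions as in \(V\). It follows that \(V'\) is a code, and that it is \(k\)-neighborly whenever \(V\) is. The value of \(\mu\) doubles on each modified word, and therefore
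\begin{equation}
\vol_g(V')=2\vol_g(V^{i,\varepsilon})+\vol_g(V^{i,*})\ge\vol_g(V).
\end{equation}
A \textit{\(g\)-inflation on a set} \(J\subset[n]\) is obtained by inflating at the positions of \(J\), one after another. All its words have stars on \(J\).

\paragraph{Example 1.}
Let \(V=\{*0,01\}\), and let \(g(*0)=0\) and \(g(01)=1\). The unweighted inflation at the position \(2\) is \(\{**\}\), and the load of the position \(1\) disappears. The \(g\)-inflation is \(\{0*\}\), and this load grows from \(1/4\) to \(1/2\).

\medskip
The weight in this example counts the letters \(0,1\) at the positions which we want to keep. The same choice gives our main lemma.

\paragraph{Lemma 3.}
Let \(V\subset A^n\) be a \(k\)-neighborly code, and let \(\Lambda\subset[n]\) with \(|\Lambda|=s\ge k\). Then
\begin{equation}
\sum_{i\in\Lambda}\lambda_i(V)\le k\log(11s/k).
\end{equation}

\paragraph{Proof.}
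Put \(g(v)=|\prop(v)\cap\Lambda|\). Then the left side of (2) is \(\vol_g(V)\), and we may assume that it is positive. Let \(U\) be a \(g\)-inflation of \(V\) on \([n]\setminus\Lambda\). The letters at the positions of \(\Lambda\) have not been changed, and all the other letters of the words of \(U\) are stars. So \(g(u)=|\prop(u)|=\log(1/\mu(u))\) for \(u\in U\).

Let \(\nu=\vol(U)\in(0,1]\). By (1) and the concavity of the logarithm,
\[
\vol_g(V)\le\sum_{u\in U}\mu(u)\log\frac1{\mu(u)}\le\nu\log\frac{|U|}{\nu}\le\log|U|+1.
\]
After deleting the positions outside \(\Lambda\), the set \(U\) becomes a \(k\)-neighborly code in \(A^s\). By Lemma 1,
\[
\log|U|+1\le k\log(2es/k)+1\le k\log(4es/k),
\]
and \(4e<11\). \(\square\)

\section{A Proof of Theorem 3}

We apply Lemma 3 to the sets of positions whose loads exceed a given level, and then integrate over the level.

\paragraph{Proof of Theorem 3.}
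For \(0<\eta\le1\) let
\[
\Lambda(\eta)=\{i\in[n]:\lambda_i(V)>\eta\}\quad\text{and}\quad S(\eta)=\sum_{i\in\Lambda(\eta)}\lambda_i(V).
\]
We claim that
\begin{equation}
S(\eta)\le2k\log(12/\eta).
\end{equation}
Let \(s=|\Lambda(\eta)|\). If \(s<k\), then \(S(\eta)<k\), and (3) holds.

Let \(s\ge k\) and \(y=S(\eta)/k\). Since \(s\le S(\eta)/\eta\), Lemma 3 gives \(2^y\le11y/\eta\). The maximum of \(y2^{-y/2}\) over \(y>0\) is \(2/(e\ln2)<12/11\). Hence \(2^{y/2}\le12/\eta\), which is (3).

Finally, by (3),
\[
\sum_{i=1}^n\lambda_i(V)^2=\int_0^\lambda S(\eta)\,d\eta\le2k\int_0^\lambda\log(12/\eta)\,d\eta=2k\lambda\log(12e/\lambda),
\]
and \(12e<33\). \(\square\)

\paragraph{Corollary 1.}
If \(V\) is a nontrivial \(k\)-neighborly partition, then \(\lambda(V)\ge1/(20k\log(2k))\).

\paragraph{Proof.}
Let \(\varphi(x)=2kx\log(33/x)\). This function increases on \((0,1]\). By Lemma 2 and Theorem 3, \(\varphi(\lambda(V))\ge1\). On the other hand, for \(\ell=\log(2k)\ge1\) we have \(\log\ell\le1.45(\ell-1)\), and so
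\[
\varphi\Bigl(\frac1{20k\ell}\Bigr)=\frac{\log330+\ell+\log\ell}{10\ell}\le\frac{6.95+2.45\ell}{10\ell}<1. \qquad\square
\]

\section{A Proof of Theorem 4}

Throughout this section \(b\ge1\) and \(q=2^b\). We first partition a product of \(q\)-element sets, and then pass to binary words.

We need an estimate on how fast random maps shrink a set. Let \(r_0=q\). Given \(r_0,\ldots,r_j\), let \(r_{j+1}\) be the number of distinct values among \(r_j\) independent uniform elements of \([q]\). Clearly, \(r_0\ge r_1\ge\cdots\ge1\).

\paragraph{Lemma 4.}
For every \(j\ge0\),
\[
\E r_j\le1+\frac{3q}{j+3}\qquad\text{and}\qquad\Pr\Bigl(\sum_{i=0}^{j}(r_i-1)\ge6qb\Bigr)\le\frac1q.
\]

\paragraph{Proof.}
For \(1\le r\le q\), the Bonferroni inequality gives
\begin{equation}
\E(r_{j+1}\mid r_j=r)=q\bigl(1-(1-1/q)^r\bigr)\le r-\frac1q\binom r2+\frac1{q^2}\binom r3\le r-\frac{r(r-1)}{3q}.
\end{equation}
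Let \(m_j=\E r_j-1\). By (4) and Jensen's inequality, \(m_{j+1}\le m_j-m_j^2/(3q)\). The function \(x-x^2/(3q)\) increases on \([0,q]\), and \(m_0\le q\). So if \(m_j\le3q/(j+3)\), then
\[
m_{j+1}\le\frac{3q(j+2)}{(j+3)^2}\le\frac{3q}{j+4}.
\]
The first estimate follows by induction.

The right side of (4) is at most \(r\exp(-(r-1)/(3q))\). Therefore the variables
\[
M_j=r_j\exp\Bigl(\frac1{3q}\sum_{i<j}(r_i-1)\Bigr)
\]
form a supermartingale, and \(\E M_{j+1}\le M_0=q\). Since \(r_{j+1}\ge1\), Markov's inequality bounds the probability in question by \(qe^{-2b}\le1/q\). \(\square\)

\medskip
Let \(L=7qb\) and \(C=\{0,1,\ldots,L\}\times[q]\). An element \((h,u)\) of \(C\) is called a \textit{cell} of the \textit{layer} \(h\). Note that \(|C|\le8q^2b\). A \textit{table} is a function \(x\colon C\to[q]\). We think of \(x(h,u)\) as a pointer from the cell \((h,u)\) to a cell of the next layer.

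The \textit{path} of a table \(x\) is the set
\[
P(x)=\{(h,u_h):0\le h\le L\},\quad\text{where } u_0=1\text{ and }u_{h+1}=x(h,u_h).
\]
The number \(t(x)=x(L,u_L)\in[q]\) is called the \textit{exit} of \(x\).

For \(t\in[q]\) we also follow the pointers from all cells of the layer \(tb\). Namely, we put
\[
R^t_{tb}=[q]\quad\text{and}\quad R^t_{h+1}=\{x(h,u):u\in R^t_h\}\quad\text{for } tb\le h<L,
\]
and
\[
F_t(x)=\{(h,u):tb\le h\le L,\ u\in R^t_h\}.
\]
The table \(x\) is \textit{\(t\)-good} if \(|F_t(x)|\le13qb\) and \(|R^t_L|=1\). Let \(E_t(x)\) consist of the first \(13qb\) cells of \(F_t(x)\) in the lexicographic order, or of all its cells if there are fewer. These sets have the following properties.

(\(\alpha\)) If a table \(y\) agrees with \(x\) on \(E_t(x)\), then \(E_t(y)=E_t(x)\), and \(y\) is \(t\)-good if and only if \(x\) is.

Indeed, the values in the first \(j\) cells of \(F_t(x)\) determine whether there is a next cell, and which cell it is.

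(\(\beta\)) If \(x\) is \(t\)-good, then \(E_t(x)=F_t(x)\), and \(t(x)\) is the value of \(x\) in the only cell of \(F_t(x)\) in the layer \(L\).

Indeed, \(P(x)\) meets \(F_t(x)\) in the layer \(tb\), and stays in \(F_t(x)\) from then on.

Now let \(t=t(x)\), and define
\[
K(x)=\begin{cases}E_t(x),&\text{if \(x\) is \(t\)-good},\\ E_t(x)\cup P(x),&\text{otherwise.}\end{cases}
\]
Let \(B(x)\) be the set of all tables which agree with \(x\) on \(K(x)\). The sets \(B(x)\) will be called \textit{boxes}. Thus, in the first case, the beginning of the path is left free.

\paragraph{Lemma 5.}
The distinct boxes form a partition of the set of all tables. The set \(K(x)\) and the exit \(t(x)\) are constant on each box, and \(1\le|K(x)|\le21qb\). If \(x\) is a uniformly random table, then \(t(x)\) is uniform on \([q]\), and
\[
\Pr\bigl(c\in K(x)\bigr)\le9/q\qquad\text{for every }c\in C.
\]

\paragraph{Proof.}
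Let \(y\in B(x)\) and \(t=t(x)\). If \(x\) is \(t\)-good, then so is \(y\) by (\(\alpha\)), and \(t(y)=t\) by (\(\alpha\)) and (\(\beta\)). If \(x\) is not \(t\)-good, then \(y\) agrees with \(x\) on \(P(x)\). Hence \(P(y)=P(x)\) and \(t(y)=t\), and \(y\) is not \(t\)-good by (\(\alpha\)).

In both cases \(K(y)=K(x)\), and so \(B(y)=B(x)\). Consequently, two boxes with a common table are equal. As \(x\in B(x)\), the boxes form a partition. Moreover, \(1\le|K(x)|\le13qb+L+1\le21qb\).

Now let \(x\) be random. The number \(u_L\), all the sets \(F_t(x)\) and all the events ``\(x\) is \(t\)-good'' depend only on the values in the layers \(0,\ldots,L-1\). The exit \(x(L,u_L)\) is uniform and independent of these values. Hence, for a cell \(c=(h,u)\),
\begin{equation}
\Pr(c\in K(x))\le\frac1q\sum_{t=1}^q\Pr(x\text{ is not \(t\)-good})+\frac1q\sum_{t=1}^q\Pr(c\in F_t(x)).
\end{equation}

Fix \(t\), and put \(r_j=|R^t_{tb+j}|\) for \(0\le j\le L-tb\). This sequence is distributed as in Lemma 4, and it has more than \(6qb\) terms. Suppose that \(\sum_j(r_j-1)<6qb\). Then some term equals \(1\), and hence so does the last one. Also
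\[
|F_t(x)|=\sum_jr_j<(L-tb+1)+6qb\le13qb.
\]
So \(x\) is \(t\)-good. By Lemma 4, the first term on the right side of (5) is at most \(1/q\).

If \(tb>h\), then \(c\notin F_t(x)\). If \(tb\le h\), then \(\Pr(c\in F_t(x))=\E|R^t_h|/q\), by the symmetry between the elements of \([q]\). The differences \(h-tb\ge0\) form a progression with step \(b\) and at most \(q\) terms. By Lemma 4, the second term on the right side of (5) is at most
\[
\frac1{q^2}\sum_{i=0}^{q-1}\Bigl(1+\frac{3q}{ib+3}\Bigr)\le\frac1q\Bigl(2+\frac3b(1+\ln q)\Bigr)\le\frac{5+3\ln2}{q}<\frac8q. \qquad\square
\]

\paragraph{Proof of Theorem 4.}
Let \(T=\{\tau_1,\ldots,\tau_q\}\subset A^p\) be a partition which is a \(b\)-code. To each cell we assign its own block of \(p\) positions. To a box \(B(x)\) we assign the word which has \(\tau_{x(c)}\) in the block of \(c\) for \(c\in K(x)\), and stars elsewhere. Let \(V(T)\subset A^{p|C|}\) be the set of these words.

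A point \(z\in\{0,1\}^{p|C|}\) determines a table: the value in the cell \(c\) is the index \(j\) for which the block of \(c\) in \(z\) belongs to \(\breve\tau_j\). The point \(z\) lies in the subcube of the word assigned to a box if and only if its table lies in this box. If \(z\) is uniformly random, then so is its table. By Lemma 5, \(V(T)\) is a nontrivial partition. The load of a position in the block of \(c\) is at most \(\Pr(c\in K(x))\le9/q\). Each word has at most \(21qb^2\) letters different from \(*\).

(a) Take \(T=\{0,1\}^b\). Then \(p|C|\le8q^2b^2\), and we append stars to reach the length \(n\).

(b) Consider the complete binary tree with \(q\) leaves, and use its \(q-1\) inner vertices as positions. The word of a leaf has \(0\) or \(1\) at each ancestor of this leaf, according to the subtree in which the leaf lies, and stars elsewhere. These words form a \(1\)-neighborly partition \(T\), which is a \(b\)-code. So two words of \(V(T)\) conflict at most once in each block. Each word has letters different from \(*\) in at most \(21qb\) blocks. Hence \(V(T)\) is \(21qb\)-neighborly.

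(c) Take \(T=\{0,1\}^b\) again, and add \(q\) new blocks \(D_1,\ldots,D_q\), each with \(d=21qb^2\) positions filled with stars. Let \(v\in V(T)\) be the word of a box with the exit \(t\). Replace \(v\) by all the words obtained by putting zeros and ones at the first \(d-|\prop(v)|\) positions of \(D_t\).

The result is a partition and a \(d\)-code. The old loads are unchanged. The load of a position in \(D_t\) is at most \(\Pr(t(x)=t)=1/q\). The length is at most \(8q^2b^2+21q^2b^2\), and we append stars to reach \(n\). \(\square\)

\medskip
We can now collect the estimates.

\paragraph{Proof of Theorem 1.}
By Lemma 2, \(n\lambda(V)^2\ge1\) for every nontrivial partition \(V\subset A^n\). Together with Corollary 1, this gives all three lower bounds.

Since \(\alpha_n,\beta_k,\alpha_{n,k}\le1\), the upper bounds are trivial for \(n<32\), \(k<42\) and \(m<42\), respectively. In the remaining cases we use Theorem 4 with \(q=2^b\).

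Let \(b\ge1\) be the largest integer with \(8q^2b^2\le n\). Then \(n<32q^2(b+1)^2\) and \(b+1\le\log n\). By (a), \(\alpha_n\le9/q\le51\log n/\sqrt n\).

Let \(b\ge1\) be the largest integer with \(21qb\le k\). Then \(k<42q(b+1)\) and \(b+1\le\log k\). By (b), \(\beta_k\le9/q\le378\log k/k\).

Finally, let \(b\ge1\) be the largest integer with \(21qb^2\le m\). Then \(8q^2b^2\le m^2\le n\), and the partition in (a) is \(k\)-neighborly. Since \(m<42q(b+1)^2\) and \(b+1\le\log m\), we get \(\alpha_{n,k}\le9/q\le378\log^2m/m\). \(\square\)

\section{A Proof of Theorem 2}

We obtain a design from a partition with small loads by filling in some of its stars. The positions to be filled are chosen by an integral flow. Arguments of this kind have been used before to enlarge given designs (see [3] and [9, Chapter 9]).

\paragraph{Lemma 6.}
Let \(V\subset A^n\) be a partition which is a \(d\)-code with \(d\ge1\), and let \(\lambda(V)\le\delta\). If \(d+\delta n\le w\le n\) and \(n\) divides \(w2^d\), then an \(\ABD(n,w)\) exists.

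\paragraph{Proof.}
We have \(|V|=2^d\) and \(\delta<1\). Put \(s=n-w\) and \(D=2^ds/n\). By assumption, \(D\) is an integer. We look for sets \(\sigma(v)\subset[n]\setminus\prop(v)\), \(v\in V\), of size \(s\), such that every position belongs to exactly \(D\) of them.

Consider the following network. The source is joined to each word by an arc of capacity \(s\). A word \(v\) is joined to each \(i\notin\prop(v)\) by an arc of capacity \(1\). Each position is joined to the sink by an arc of capacity \(D\). The sets \(\sigma(v)\) correspond to integral flows of value \(s2^d=Dn\).

A cut with the set of positions \(Y\) on the side of the sink has capacity at least
\[
D(n-|Y|)+\sum_{v\in V}\min\{s,|Y\setminus\prop(v)|\}.
\]
So, by the max-flow min-cut theorem, it is enough to show that for every \(Y\subset[n]\)
\begin{equation}
2^{-d}\sum_{v\in V}\min\{s,|Y\setminus\prop(v)|\}\ge s|Y|/n.
\end{equation}

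\textbf{Case 1}. Let \(|Y|>(1-\delta)n\). Then \(|Y\setminus\prop(v)|>n-\delta n-d\ge s\) for all \(v\in V\). The left side of (6) equals \(s\), and (6) holds.

\textbf{Case 2}. Let \(|Y|\le(1-\delta)n\). Both \(s\) and \(|Y\setminus\prop(v)|\) are at most \((1-\delta)n\). Hence their minimum is at least their product divided by \((1-\delta)n\). Moreover,
\[
2^{-d}\sum_{v\in V}|Y\setminus\prop(v)|=\sum_{i\in Y}(1-\lambda_i(V))\ge(1-\delta)|Y|,
\]
and (6) follows.

Now replace each \(v\in V\) by the \(2^{w-d}\) words obtained by putting zeros and ones at all positions outside \(\prop(v)\cup\sigma(v)\). We get a \(w\)-code with \(2^w\) words, which has exactly \(D2^{w-d}\) stars at every position. \(\square\)

\paragraph{Proof of Theorem 2.}
In an \(\ABD(n,w)\) every position carries \(w2^w/n\) letters different from \(*\). So the divisibility condition is necessary.

Suppose that it holds. Since \(60\sqrt n\log n\le n\), we have \(n>116\). Let \(b\ge1\) be the largest integer with \(29q^2b^2\le n\), where \(q=2^b\). Let \(V\subset A^n\) be the \(d\)-code from Theorem 4(c), with \(d=21qb^2\), and put \(\delta=9/q\).

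We have \(n<116q^2(b+1)^2\). Also \(n\ge4^{b+2}\), and so \(b+1\le\frac12\log n\). Therefore
\[
\delta n\le97(b+1)\sqrt n\le49\sqrt n\log n\qquad\text{and}\qquad d\le21b\sqrt{n/29}\le2\sqrt n\log n.
\]
Thus \(d+\delta n\le w\).

Furthermore, \(n<116q^4\le2^d\), so the largest power of \(2\) dividing \(n\) divides \(2^d\). The odd part of \(n\) divides \(w\). Hence \(n\) divides \(w2^d\), and Lemma 6 applies. \(\square\)

\section{A Result on the Structure of \(k\)-Neighborly Partitions}

For \(k\le2\) the results of [7, 11, 12] say that a \(k\)-neighborly partition is the set of leaves of a decision tree. For larger \(k\) an approximate version remains true. Let
\[
H(V)=\sum_{v\in V}\mu(v)|\prop(v)|.
\]
For a partition this is the entropy of the distribution \(\mu\), and so \(H(V)\le\log|V|\).

\paragraph{Corollary 2.}
Let \(V\subset A^n\) be a \(k\)-neighborly partition. There is a decision tree which finds, for each \(x\in\{0,1\}^n\), the word \(v\in V\) with \(x\in\breve v\), and which queries on average at most \(20k\log(2k)H(V)\) coordinates of a uniformly random \(x\).

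\paragraph{Proof.}
Put \(c=20k\log(2k)\). We use induction on the number of positions with positive load. If there are none, then \(V=\{*\ldots*\}\), and no query is needed.

Otherwise, by Corollary 1, there is \(i\) with \(\lambda_i(V)\ge1/c\), and we query \(x_i\). For \(\varepsilon\in\{0,1\}\) let \(V_\varepsilon\) arise from \(V\) by removing \(V^{i,1-\varepsilon}\) and putting a star at the position \(i\) in the words of \(V^{i,\varepsilon}\). These are the two unweighted inflations of \(V\) at \(i\). The set \(V_\varepsilon\) is a \(k\)-neighborly partition, and it describes \(V\) on the half \(x_i=\varepsilon\). Directly from the definitions,
\[
\tfrac12\bigl(H(V_0)+H(V_1)\bigr)=H(V)-\lambda_i(V).
\]
By induction, the average number of queries is at most \(1+c(H(V)-\lambda_i(V))\le cH(V)\). \(\square\)

\paragraph{Remarks 1.}
Let \(V\) be a \(k\)-neighborly \(d\)-code with \(|V|\ge2\) and \(|V|\ge\nu2^d\), where \(\nu>0\). Lemma 2 and Theorem 3 give \(2k\lambda(V)\log(33/\lambda(V))\ge\nu^2\). So some position carries a letter different from \(*\) in a fraction of the words which is bounded below in terms of \(k\) and \(\nu\) alone. For \(k=1\) this should be compared with [6, Lemma 2], where the fraction is of order \(1/d\) and no assumption on the size of \(V\) is made.

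We do not know whether \(\alpha_n\sqrt n\) is bounded, or whether associative block designs with \(w=O(\sqrt n)\) exist for infinitely many \(n\). For \(\beta_k\), the two bounds in Theorem 1 differ by a factor of order \(\log^2k\). It would be interesting to decide whether \(\beta_k\) has order exactly \(1/k\).

\end{document}
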